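\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}

\title{Learning coefficients of linear networks\\ with branches and skip connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the learning coefficient and its multiplicity for every series-parallel linear network, for all widths and all realizable true matrices. They are given by the minimum of a linear function on a polyhedral complex of hives and by the dimension of the set of minimizers. For a chain of layers the learning coefficient is known to be half the codimension of the set of true parameters. We prove this identity for nested and for residual networks, and show that it fails for series-parallel networks in general. We also solve a family with arbitrary sparse connections.
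\end{abstract}

\section*{Introduction}

The Bayesian free energy of a singular statistical model with $N$ samples contains the term $\lambda\log N-(\theta-1)\log\log N$. Watanabe \cite{W} identified the {\it learning coefficient} $\lambda$ with a real log canonical threshold and $\theta$ with its multiplicity. These numbers have been computed for few families of models.

Linear neural networks are a basic test case. Aoyagi and Watanabe \cite{AW} treated a product of two matrices, and Aoyagi \cite{A} a product of any length, by explicit blow-ups. Lehalleur and Rim\'anyi \cite{LR} computed the codimension of the fibres of the multiplication map using representations of a type $A$ quiver. They found that $\lambda$ is exactly half of this codimension.

All of these networks are chains. Once a network has parallel branches or skip connections, its output is a sum of products, and the summands can cancel. We know of no earlier formula in this situation. The purpose of this article is to give one for all series-parallel networks and for residual networks, and to decide whether the identity of \cite{LR} persists.

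\section*{Main result}

A {\it network} is a finite acyclic quiver with one source, one sink distinct from it, and a positive integer, the width, at each vertex. Let $n$ and $m$ be the widths of the source and the sink. A parameter $A$ assigns a real matrix of the appropriate size to each arrow. Let $f(A)\in\Mat_{m\times n}(\R)$ be the sum of the products along all paths from the source to the sink.

Fix a matrix $B$ of rank $\rho$ in the image of $f$, and put $\rho^\sharp=\rho(m+n-\rho)$. Near a point of $f^{-1}(B)$ consider the first pole in $s$ of $\int\|f(A)-B\|^{-2s}dA$. We denote by $\lambda$ the smallest pole obtained in this way, and by $\theta$ the largest order with which it occurs.

A {\it formula} is an expression built from symbols $[d]$, $d\ge1$, by two binary operations $\oplus$ and $\circ$. It defines a quiver, a matrix of path sums, and an integer $D$:
\begin{itemize}
\item $[d]$ is one vertex of width $d$. Its matrix is $I_d$, and $D([d])=d$.
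\item $P\oplus Q$ is the disjoint union. Its matrix is block diagonal, and $D(P\oplus Q)=D(P)+D(Q)$.
\item $Q\circ P$ has in addition an arrow from each sink of $P$ to each source of $Q$. Its matrix is $QgP$ with a matrix $g$ of new variables, and $D(Q\circ P)=\max(D(P),D(Q))$.
\end{itemize}
A network is {\it series-parallel} if it is given by a formula $F=[m]\circ[n]$ or $F=[m]\circ(P\circ[n])$. The networks obtained from single arrows by gluing terminals in series and in parallel reduce to these (Lemma \ref{lem_terminal}). See \cite{VTL} for the two notions.

For $\alpha=(\alpha_1\ge\dots\ge\alpha_D\ge0)$ put $|\alpha|=\sum\alpha_i$ and $w(\alpha)=\sum(i-1)\alpha_i$. A {\it state} of $F$ consists of such a real vector $\alpha_P$, of length $D(P)$, for each occurrence of a subformula $P$, together with the further data in (3), subject to the following rules.
\begin{itemize}
\item[(1)] $\alpha_{[d]}=0$.
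\item[(2)] $\alpha_{P\oplus Q}$ is the decreasing rearrangement of the concatenation of $\alpha_P$ and $\alpha_Q$.
\item[(3)] For $Q\circ P$, bring $\alpha_P$ and $\alpha_Q$ to length $D(Q\circ P)$ by inserting entries equal to $1$. Call the results $\alpha$ and $\beta$, and put $\gamma=\alpha_{Q\circ P}$. We are given decreasing nonnegative vectors $\delta,\epsilon$ and two hives (\S\ref{subsec_hall}), with boundaries $(\alpha,\delta;\epsilon)$ and $(\epsilon,\beta;\gamma)$.
\item[(4)] The last $\rho$ entries of $\alpha_F$ are $0$ and the others are at least $1$.
\end{itemize}
The {\it cost} of a state is the sum, over all occurrences of $\circ$, of
\begin{equation}\label{eq_cost}
w(\gamma)-w(\alpha)-w(\beta)+w(\delta)+|\delta|.
\end{equation}
The states form a finite union $\cS$ of rational polyhedra.

\begin{thm}\label{thm_main}
For a series-parallel network, let $c$ be the minimal cost of a state and let $\cS_{\min}$ be the set of states of cost $c$. Then
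\[
\lambda=\frac{\rho^\sharp+c}{2},\qquad \theta=1+\dim\cS_{\min}.
\]
\end{thm}

We call a formula {\it nested} if each $\circ$ has a symbol $[d]$ as one of its two arguments. Chains and sums of chains are nested. For nested formulas define functions $c_P$ on the nonnegative integers by
\begin{align*}
c_{[d]}(d)&=0,\\
c_{P\oplus Q}(j)&=\min_{i+i'=j}\{c_P(i)+c_Q(i')\},\\
c_{[d]\circ P}(j)=c_{P\circ[d]}(j)&=\min_{i\ge j}\{c_P(i)+(i-j)(d-j)\}\quad(j\le d),
\end{align*}
all other values being $\infty$.

\begin{thm}\label{thm_nested}
\textup{(1)} If $F$ is nested, then $2\lambda=\rho^\sharp+c_F(\rho)=\codim f^{-1}(B)$.

\noindent\textup{(2)} There is a series-parallel network for which $f^{-1}(0)$ has codimension $9$ and $\lambda=17/4$ at $B=0$.
\end{thm}

The method also applies to two other architectures. A {\it residual network} is a map
\[
f=U\,(I_d+f_L)\cdots(I_d+f_1)\,V,
\]
where $U\in\Mat_{m\times d}$ and $V\in\Mat_{d\times n}$ are variable, and the $f_i$ are {\it arbitrary} networks with terminal widths $d$ and independent parameters. Let $h_i$ be the maximal rank of $f_i$.

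\begin{thm}\label{thm_res}
For a residual network,
\[
2\lambda=\codim f^{-1}(B)=\rho^\sharp+\min\Bigl\{\frac{e^2+\sum e_i^2}{2}+(d-e-k)(n-k)+(k-\rho)(m-\rho)\Bigr\},
\]
where $e=\sum e_i$ and the minimum is over the integers $0\le e_i\le h_i$ and $\rho\le k\le\min(n,d-e)$.
\end{thm}

Finally, let $G$ be a simple bipartite graph with vertex set $I\sqcup J$ and edge set $E$. Consider $f=UMV$, where $V$ is an $|I|\times2$ matrix, $M$ is a $|J|\times|I|$ matrix supported on $E$, and $U$ is an $m\times|J|$ matrix.

\begin{thm}\label{thm_sparse}
If $m\ge|J|+2$ and $B=0$, then $2\lambda$ is the maximum of $\sum_{e\in E}x_e$ over the points $x$ in the convex hull of the forests of $G$ which satisfy $\sum_{e\ni v}x_e\le2$ at every vertex $v$.
\end{thm}

\section*{Sketch of the proof}

\noindent{\it\underline{First step}}

\smallskip
The symmetries at the two terminals split off the term $\rho^\sharp$. What remains is the threshold of the ideal of minors of $f$ of size $\rho+1$. Over $\C$ this threshold and its multiplicity are determined by the codimensions and the numbers of components of the contact loci in the arc space. They agree with the real invariants if those components have dense real points (\S\ref{sec_arcs}).

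\smallskip
\noindent{\it\underline{Second step}}

\smallskip
We stratify the arcs by the elementary divisors of the matrices of all subformulas. The operation $\oplus$ concatenates elementary divisors. The operation $\circ$ is governed by Hall varieties, whose components are counted by hives and have dense real points (\S\ref{sec_product}). A stratum has codimension equal to its cost, and Theorem \ref{thm_main} follows by counting lattice points (\S\ref{sec_sp}).

\section*{Comments}

\begin{itemize}
\item[(a)] The computation of thresholds by arcs is due to Musta\c t\u a \cite{Mu} and to Ein, Lazarsfeld and Musta\c t\u a \cite{ELM}. Docampo \cite{D} used elementary divisors for arcs on determinantal varieties. Van Peski \cite{VP} studied elementary divisors of products of random $p$-adic matrices by Hall--Littlewood polynomials.
\item[(b)] The linear program in Theorem \ref{thm_sparse} is of Held--Karp type \cite{HK}. Our proof passes through the binomial edge ideal of $G$. Linear programs for packing paths were related to such ideals by LaClair \cite{La}.
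\item[(c)] We do not obtain a formula for an arbitrary acyclic quiver. In Theorems \ref{thm_res} and \ref{thm_sparse} we determine $\lambda$ but not $\theta$.
\end{itemize}

\section{Real thresholds and arcs}\label{sec_arcs}

\subsection{Thresholds of ideals}

Let $\mathfrak a=(p_1,\dots,p_k)$ be a nonzero ideal of real polynomials. Its real threshold and multiplicity at a zero are the position and the order of the first pole of the local integral $\int(\sum p_i^2)^{-s/2}$. They do not depend on the generators. For a sum of ideals in disjoint sets of variables, the thresholds add and so do the multiplicities minus one \cite{Li}. To the zero ideal we assign the pair $(0,1)$.

Let $\Omega$ be a Zariski open subset of affine space, defined over $\R$ and meeting $V(\mathfrak a)$. Take a log resolution of $\mathfrak a$ on $\Omega$, defined over $\R$, which is an isomorphism outside $V(\mathfrak a)$. Write the pullback of $\mathfrak a$ as $\sum a_iE_i$ and the relative canonical divisor as $\sum k_iE_i$, where the $E_i$ are smooth and irreducible over $\R$. The complex threshold on $\Omega$ is
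\[
c_\C=\min_i\frac{k_i+1}{a_i}.
\]
The complex multiplicity $\theta_\C$ is the largest number of minimizing divisors through one point. The smallest real threshold $c_\R$ on $\Omega(\R)$ and its largest multiplicity $\theta_\R$ are given by the same rule, using real points only \cite{W,Li}. In particular $c_\R\ge c_\C$, and if they are equal then $\theta_\R\le\theta_\C$.

\subsection{Contact loci}

Put $\cO=\C[[t]]$. A {\it cylinder} is a set of $\cO$-points defined by a constructible condition modulo some power of $t$. Its codimension and components are computed at any sufficiently high truncation. We call the irreducible components of maximal dimension {\it leading}. A constructible set or cylinder defined over $\R$ is {\it $\R$-dense} if real points are Zariski dense in each leading component.

Let $J_r$ be the cylinder of arcs centred in $\Omega$ on which $\mathfrak a$ vanishes modulo $t^r$.

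\begin{lem}\label{lem_arcs}
\textup{(1)} We have $c_\C=\min_{r\ge1}(\codim J_r)/r$. For sufficiently divisible $r$ the minimum is attained, and the number of leading components of $J_r$ lies between two positive multiples of $r^{\theta_\C-1}$.

\noindent\textup{(2)} If for some minimizing $r$ a leading component of $J_r$ has dense real points, then $c_\R=c_\C$.

\noindent\textup{(3)} If every $J_r$ is $\R$-dense, then $(c_\R,\theta_\R)=(c_\C,\theta_\C)$.
\end{lem}

\begin{proof}
The case $\mathfrak a=0$ is trivial. Otherwise, an arc not contained in $V(\mathfrak a)$ lifts uniquely to the resolution. Let $C_\nu$ be the set of arcs whose lift has contact order $\nu_i$ with $E_i$ for all $i$. By \cite[Theorem 2.1]{ELM} it is a cylinder. It has one irreducible piece for each connected component of $\bigcap_{\nu_i>0}E_i$, and each piece has codimension $\sum\nu_i(k_i+1)$.

Apart from the arcs in $V(\mathfrak a)$, which lie in cylinders of arbitrarily large codimension, $J_r$ is the disjoint union of the $C_\nu$ with $\sum\nu_ia_i\ge r$. Such a $C_\nu$ has codimension at least $c_\C r$. Equality holds exactly when $\sum\nu_ia_i=r$ and $\nu$ is supported on minimizing divisors. Counting these $\nu$ gives (1).

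A real arc has a real lift. Hence, if $C_\nu$ contains a real arc, the divisors in the support of $\nu$ have a common real point. This gives (2). For (3), take $\nu$ whose support consists of $\theta_\C$ minimizing divisors with a common point.
\end{proof}

\subsection{Removing the true matrix}

For a matrix $M$ over $\cO$, let $j_l(M)$ be the number of its elementary divisors $t^a$ with $a<l$. Thus $j_1(M)$ is the rank of $M$ modulo $t$.

From now on $\mathfrak a$ is the ideal of minors of $f$ of size $\rho+1$, and $\Omega$ is the locus where $f$ has rank at least $\rho$. Then
\[
J_r=\{x\mid j_1(f(x))=\dots=j_r(f(x))=\rho\}.
\]

\begin{lem}\label{lem_reduce}
For a network or a residual network we have
\[
2\lambda=\rho^\sharp+c_\R,\qquad\theta=\theta_\R,\qquad\codim f^{-1}(B)=\rho^\sharp+\codim J_1.
\]
\end{lem}

\begin{proof}
The group $\GL_m\times\GL_n$ acts on the parameters at the terminals, and $f$ is equivariant. So we may assume $B=\diag(I_\rho,0)$, and every real point at which $f$ has rank $\rho$ can be moved into $f^{-1}(B)$.

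A matrix whose upper left $\rho\times\rho$ block is invertible has a unique expression
\[
\begin{pmatrix}a&0\\ b&I\end{pmatrix}
\begin{pmatrix}I_\rho&0\\0&\sigma\end{pmatrix}
\begin{pmatrix}I_\rho&b'\\0&I\end{pmatrix}.
\]
By equivariance, the open set of parameters where this block of $f$ is invertible is a product. One factor is the $\rho^\sharp$-dimensional space of triples $(a,b,b')$. The other is the locus where $(a,b,b')=(I,0,0)$, which is therefore smooth, and $\sigma$ is a function on it. The ideal of $f-B$ is $(a-I,b,b')+(\sigma)$, while $\mathfrak a=(\sigma)$. The claims follow from additivity.
\end{proof}

\section{Elementary divisors of a product}\label{sec_product}

\subsection{Types}

Put $K=\GL_D(\cO)$. A square matrix has {\it type} $\alpha$ if it lies in $Kt^\alpha K$, where $t^\alpha=\diag(t^{\alpha_1},\dots,t^{\alpha_D})$. In that case $j_l=D-\alpha'_l$, where $\alpha'$ is the conjugate partition. The tangent space of this orbit at $t^\alpha$ consists of the matrices whose $(i,j)$ entry is divisible by $t^{\min(\alpha_i,\alpha_j)}$. Hence
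\begin{equation}\label{eq_type}
\codim Kt^\alpha K=2w(\alpha)+|\alpha|=\sum_l(\alpha'_l)^2.
\end{equation}

We say that a map of constructible sets is {\it split} with fibre $\Phi$ if its base has a finite partition, defined over $\R$, over each part of which the map is isomorphic over $\R$ to a product with $\Phi$. For a split map, dimensions add and numbers of leading components multiply. The total space is $\R$-dense if and only if the base and the fibre are.

Given a family of matrices of constant type, defined over $\R$, partition the base according to the pivots in Gaussian elimination. On each part the family becomes $kt^\alpha k'$, with $k,k'$ regular and defined over $\R$ at any fixed truncation. This is how all the maps below are seen to be split.

\subsection{Hall varieties and hives}\label{subsec_hall}

Let $c^\gamma_{\alpha\beta}$ be the Littlewood--Richardson coefficient. Let $H^\gamma_{\alpha\beta}$ be the variety of submodules of $\bigoplus\cO/t^{\gamma_i}$ of type $\alpha$ with quotient of type $\beta$. We use three known results.
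\begin{itemize}
\item[(H1)] The number of points of $H^\gamma_{\alpha\beta}$ over $\mathbb F_q$ is a polynomial in $q$. It is zero if $c^\gamma_{\alpha\beta}=0$. Otherwise it has degree $w(\gamma)-w(\alpha)-w(\beta)$ and leading coefficient $c^\gamma_{\alpha\beta}$ \cite[II (4.3)]{Ma}.
\item[(H2)] Over any field, $H^\gamma_{\alpha\beta}$ has a finite partition into products of copies of $\mathbb A^1$ and $\mathbb A^1\setminus\{0\}$. Indeed, it is a fibre of an uncompactified convolution morphism for the affine Grassmannian, and such fibres have this property \cite{H}.
\item[(H3)] Hives of size $D$ are triangular arrays of real numbers which satisfy the rhombus inequalities and vanish at a fixed corner. They form a rational polyhedral cone. The boundary $(\alpha,\beta;\gamma)$ of a hive consists of the successive differences along its three sides. The number of integral hives with this boundary is $c^\gamma_{\alpha\beta}$ \cite{KT}.
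\end{itemize}
Apply (H2) over $\mathbb Q$ and count points modulo large primes. By (H1), the variety $H^\gamma_{\alpha\beta}$ is empty if $c^\gamma_{\alpha\beta}=0$. Otherwise it is $\R$-dense, of dimension $w(\gamma)-w(\alpha)-w(\beta)$, with $c^\gamma_{\alpha\beta}$ leading components.

\begin{lem}\label{lem_hall}
Put $Z^\gamma_{\alpha\beta}=\{k\in K\mid t^\beta kt^\alpha\text{ has type }\gamma\}$. This cylinder is empty if $c^\gamma_{\alpha\beta}=0$. Otherwise it is $\R$-dense, has codimension $w(\gamma)-w(\alpha)-w(\beta)$, and has $c^\gamma_{\alpha\beta}$ leading components.
\end{lem}

\begin{proof}
Let $\mathrm{Gr}_\alpha=K/K_\alpha$ be the orbit of the lattice $t^\alpha\cO^D$. It has dimension $(D-1)|\alpha|-2w(\alpha)$. At a finite truncation $K$ and $K_\alpha$ are open in vector spaces defined over $\R$. So they and $\mathrm{Gr}_\alpha$ are irreducible and $\R$-dense.

Let $Y$ be the set of chains $\cO^D\supset\Lambda_1\supset\Lambda_2$ whose successive quotients have types $\beta,\alpha$ and for which $\Lambda_2\in\mathrm{Gr}_\gamma$. The projection $Y\to\mathrm{Gr}_\gamma$ is split with fibre $H^\gamma_{\alpha\beta}$. The map
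\[
K\times Z^\gamma_{\alpha\beta}\to Y,\qquad(k_0,k)\mapsto(k_0t^\beta\cO^D,\ k_0t^\beta kt^\alpha\cO^D)
\]
is a composition of split maps with fibres $K_\alpha$ and $K_\beta$. This proves the assertions on components. It also gives
\[
\codim Z^\gamma_{\alpha\beta}=\dim\mathrm{Gr}_\alpha+\dim\mathrm{Gr}_\beta-\dim\mathrm{Gr}_\gamma-\dim H^\gamma_{\alpha\beta},
\]
which is the stated number because $|\gamma|=|\alpha|+|\beta|$.
\end{proof}

\subsection{A variable factor in the middle}

\begin{prop}\label{prop_middle}
Consider the cylinder of $g\in\Mat_{D\times D}(\cO)$ for which $g$, $gt^\alpha$ and $t^\beta gt^\alpha$ have types $\delta$, $\epsilon$ and $\gamma$. It has $c^\epsilon_{\alpha\delta}\,c^\gamma_{\epsilon\beta}$ leading components. If it is nonempty, it is $\R$-dense and its codimension is \eqref{eq_cost}.
\end{prop}

\begin{proof}
The map $K\times K\to Kt^\delta K$, $(k,k')\mapsto kt^\delta k'$, is split. Its fibre is isomorphic to the group of units of the algebra $\{(u,v)\mid ut^\delta=t^\delta v\}$, so it is irreducible and $\R$-dense. We may therefore work in $K\times K$.

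The condition on $gt^\alpha$ says that $k'\in Z^\epsilon_{\alpha\delta}$. On this set write, piecewise, $t^\delta k't^\alpha=k_1t^\epsilon k_2$. The last condition then says that $kk_1\in Z^\gamma_{\epsilon\beta}$. Now apply Lemma \ref{lem_hall} twice. By \eqref{eq_type} the codimension is
\[
\bigl(2w(\delta)+|\delta|\bigr)+\bigl(w(\epsilon)-w(\alpha)-w(\delta)\bigr)+\bigl(w(\gamma)-w(\epsilon)-w(\beta)\bigr).\qedhere
\]
\end{proof}

\subsection{A variable factor on one side}

\begin{lem}\label{lem_side}
Fix a matrix $M$ over $\cO$ with $p$ rows, and put $i_l=j_l(M)$. The cylinder
\[
\{g\in\Mat_{d\times p}(\cO)\mid j_l(gM)=j_l\text{ for }1\le l\le r\}
\]
is empty unless $j_l\le\min(i_l,d)$ for all $l$. Its codimension is at least
\[
\sum_{l=1}^r(i_l-j_l)(d-j_l).
\]
For $r=1$ and $0\le j_1\le\min(i_1,d)$ equality holds, and the cylinder is $\R$-dense.
\end{lem}

\begin{proof}
Let $N$ be the module generated by the rows of $M$ modulo $t^r$. The conjugate of its type is $(i_r,\dots,i_1)$. Taking the rows of $gM$ defines a linear surjection onto $N^d$, and we require these rows to generate a submodule $N'$ with conjugate type $(j_r,\dots,j_1)$. Such submodules form a family of dimension at most
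\[
\dim\Hom(N',N)-\dim\Hom(N',N')=\sum j_l(i_l-j_l).
\]
For each of them, $(N')^d$ has codimension $d\sum(i_l-j_l)$ in $N^d$. Subtracting gives the bound. For $r=1$ we have a rank stratum of $d\times i_1$ matrices.
\end{proof}

\section{Series-parallel networks}\label{sec_sp}

\subsection{Gluing terminals}

Two networks are glued {\it in series} by identifying the sink of one with the source of the other. They are glued {\it in parallel} by identifying the two sources and the two sinks.

\begin{lem}\label{lem_terminal}
Let a network be obtained from single arrows by these operations. After a polynomial change of parameters and the removal of parameters which do not occur, $f$ is the matrix of a series-parallel formula.
\end{lem}

\begin{proof}
We use induction and omit brackets, since the matrix does not depend on the bracketing of $\circ$. A single arrow gives $[m]\circ[n]$. Gluing in series concatenates two formulas along their common terminal symbol.

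Gluing in parallel adds the two matrices. If one summand is $[m]\circ[n]$, with matrix $g$, then a translation of $g$ absorbs the other summand. Otherwise we use
\[
U_1PV_1+U_2QV_2=\begin{pmatrix}U_1&U_2\end{pmatrix}(P\oplus Q)\begin{pmatrix}V_1\\V_2\end{pmatrix}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm_main}}

Fix $r\ge1$. We first replace all matrices by square ones. Define a matrix $P^{(r)}$ of size $D(P)$ by
\begin{gather*}
[d]^{(r)}=I_d,\qquad(P\oplus Q)^{(r)}=P^{(r)}\oplus Q^{(r)},\\
(Q\circ P)^{(r)}=(Q^{(r)}\oplus t^rI)\,g\,(P^{(r)}\oplus t^rI).
\end{gather*}
Here $g$ is a variable square matrix of size $D(Q\circ P)$, and the blocks $t^rI$, possibly empty, bring the other two factors to this size.

By induction, $P^{(r)}$ is congruent modulo $t^r$ to the matrix of $P$ with zero rows and columns inserted. The original parameters are some of the entries of the enlarged matrices $g$. So, up to a factor of free variables, $J_r$ is the cylinder on which $j_1(F^{(r)})=j_r(F^{(r)})=\rho$.

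The arcs on which some $\det g$ has order at least $C$ have codimension at least $C$. Taking $C$ large, we may discard them. Divide the rest of $J_r$ into finitely many strata, by recording the types of all the matrices $P^{(r)}$, $g$ and $g(P^{(r)}\oplus t^rI)$. These types obey the rules for a state, with $1$ replaced by $r$ in (3) and (4).

Disjoint subformulas have disjoint variables, so at an occurrence of $\oplus$ the strata multiply. At an occurrence of $\circ$ we put the two outer factors piecewise in Smith normal form, and absorb the adjacent invertible matrices into $g$. The map which forgets $g$ is then split, with the fibre described in Proposition \ref{prop_middle}.

It follows by induction that every nonempty stratum is $\R$-dense and that its codimension is the sum of the terms \eqref{eq_cost}. By (H3), its number of leading components is the number of ways to choose the integral hives. Consequently:
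\begin{itemize}
\item $J_r$ is $\R$-dense;
\item $\codim J_r$ is the minimal cost of an integral point of $r\cS$;
\item the number of leading components of $J_r$ is the number of integral points of minimal cost.
\end{itemize}

The proof of Proposition \ref{prop_middle} shows that \eqref{eq_cost} is at least $|\delta|$ for integral data. By scaling and density the same holds on $\cS$. Bounds on all the $|\delta|$ bound the whole state. Hence $c$ is attained, and $\cS_{\min}$ is a finite union of rational polytopes.

For sufficiently divisible $r$ we therefore have $\codim J_r=cr$, and the number of leading components is the number of integral points of $r\cS_{\min}$. This number has order $r^{\dim\cS_{\min}}$. Lemmas \ref{lem_arcs} and \ref{lem_reduce} complete the proof. \qed

\subsection{Nested formulas}

We prove Theorem \ref{thm_nested} (1). For a nested formula $P$ we claim that
\begin{equation}\label{eq_levels}
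\codim\{x\mid j_l(P(x))=j_l\text{ for }1\le l\le r\}\ \ge\ \sum_{l=1}^rc_P(j_l),
\end{equation}
with equality for $r=1$. This is clear for $[d]$. It passes to $P\oplus Q$ because each $j_l$ is additive. It passes to $[d]\circ P$ by Lemma \ref{lem_side}, after we stratify by the numbers $j_l(P)$, and to $P\circ[d]$ by transposition.

Taking $P=F$ and all $j_l=\rho$, we get
\[
\codim J_r\ge r\,c_F(\rho)=r\codim J_1.
\]
We have already shown that $J_1$ is $\R$-dense, so Lemmas \ref{lem_arcs} and \ref{lem_reduce} apply. \qed

\subsection{A network with $2\lambda<\codim$}

We prove Theorem \ref{thm_nested} (2). Put
\[
Q=[1]\oplus([1]\circ[1])\oplus([1]\circ[1]),\qquad R=Q\circ Q,\qquad Y=[2]\circ[1],
\]
and $F=[3]\circ((R\oplus Y\oplus Y)\circ[3])$. In matrices,
\[
f=U\,(R\oplus y\oplus y')\,V,\qquad R=\diag(1,x_1,x_2)\,g\,\diag(1,x_3,x_4).
\]
Here $g$ is $3\times3$, the columns $y,y'$ have length $2$, $U$ is $3\times7$ and $V$ is $5\times3$. We take $B=0$.

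For a fixed matrix $M$ of rank $i$, the equation $UMV=0$ has codimension
\[
s(i)=\min_{0\le k\le\min(i,3)}\{(i-k)(3-k)+3k\}.
\]
For $i=0,\dots,5$ these numbers are $0,3,5,7,8,9$. For fixed $R$ of rank $j$, the equation $f=0$ in the remaining variables therefore has codimension
\[
v(j)=\min\{4+s(j),\ 2+s(j+1),\ s(j+2)\}.
\]
The locus where $R$ has rank $j$ has codimension
\[
b(j)=\min_{\max(1,j)\le i,i'\le3}\{(3-i)+(3-i')+(i-j)(i'-j)\}.
\]
We list these numbers together with an auxiliary function $u$:
\[
\begin{array}{c|cccc}
j&0&1&2&3\\ \hline
v(j)&4&7&8&9\\
b(j)&5&2&1&0\\
u(j)&9/2&3/2&1/2&0
\end{array}
\]
Thus $\codim f^{-1}(0)=\min_j(v(j)+b(j))=9$.

\smallskip
\noindent{\it Upper bound.} Impose the nine conditions that $x_1,\dots,x_4$, $g_{11}$, $y$ and $y'$ vanish modulo $t$. Then $R$ is divisible by $t$, and $R/t$ modulo $t$ is supported in the first row and the first column. So $R\oplus y\oplus y'\equiv tM$ modulo $t^2$, with $M$ of rank at most $4$. The condition $UMV\equiv0$ modulo $t$ has codimension at most $8$. Hence $\codim J_2\le17$.

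\smallskip
\noindent{\it Lower bound.} The two diagonal factors of $R$ have types $\alpha$ and $\beta$ with $\alpha_3=\beta_3=0$, in codimension $|\alpha|+|\beta|$. By Proposition \ref{prop_middle}, a stratum on which $R$ has type $\gamma$ has codimension at least
\[
|\gamma|+w(\gamma)-\alpha_2-\beta_2.
\]
Multiplication by a matrix over $\cO$ does not decrease any entry of the type. Hence $\alpha_2\le\epsilon_2\le\gamma_2$ and $\beta_2\le\gamma_2$. Since $c^\gamma_{\epsilon\beta}\ne0$, Weyl's inequality in size $3$ gives $\epsilon_2+\beta_2\le\gamma_1$ (see \cite{F}). So $\alpha_2+\beta_2$ is at most $\gamma_1$ and at most $2\gamma_2$, and hence at most $\gamma_1/2+\gamma_2$. The codimension of the stratum is therefore at least
\[
\frac{\gamma_1}{2}+\gamma_2+3\gamma_3=\sum_{l\ge1}u(j_l(R)).
\]
For fixed $R$, stratify by the orders of $y$ and $y'$ and apply Lemma \ref{lem_side} to $V$ and then to $U$. This shows that $f\equiv0$ modulo $t^r$ has codimension at least $\sum_{l\le r}v(j_l(R))$ in the remaining variables. Since $u(j)+v(j)\ge17/2$ for all $j$, we obtain $\codim J_r\ge17r/2$.

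\smallskip
Thus $c_\C=17/2$. All $J_r$ are $\R$-dense, so $\lambda=17/4$. \qed

\section{Two further architectures}

\subsection{Residual networks}

We prove Theorem \ref{thm_res}. Put $T_i=I_d+f_i$ and $T=T_L\cdots T_1$.

The map $T_i$ is transversal to every rank stratum. Indeed, by equivariance the image of its differential contains $Zf_i$ for every matrix $Z$, and $Zf_i$ restricts to $-Z$ on $\ker T_i$. So the differential maps onto the normal space $\Hom(\ker T_i,\operatorname{coker}T_i)$.

It follows that near a point of corank $e_i$ the matrix $T_i$ is equivalent to $I\oplus\sigma$, where $\sigma$ is a submersion to $\Mat_{e_i\times e_i}$. By \eqref{eq_type}, the arcs on which $T_i$ has type $\alpha^i$, if there are any, have codimension $\sum_le_{il}^2$, where $e_{il}=(\alpha^i)'_l$. The image of $f_i$ is stable under left and right multiplication, so it consists of all matrices of rank at most $h_i$. Hence the coranks of $T_i$ are exactly $0,\dots,h_i$, over $\R$ as well as over $\C$. In particular $e_{il}\le h_i$.

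The group $K=\GL_d(\cO)$ acts on the arcs in the parameter space of $f_i$ and conjugates $T_i$. For fixed $M$, the matrices $kT_ik^{-1}M$ and $T_ik^{-1}M$ have the same type. So, inside the stratum of $\alpha^i$, prescribing the type of $T_iM$ has the same codimension as the corresponding condition on $k$, which is given by Lemma \ref{lem_hall}. Applying this to the successive partial products, we find that the arcs on which the $T_i$ have types $\alpha^i$ and $T$ has type $\gamma$ have codimension
\begin{equation}\label{eq_res}
\sum_{i,l}e_{il}^2+w(\gamma)-\sum_iw(\alpha^i)=\frac12\sum_l(\gamma'_l)^2+\frac12\sum_{i,l}e_{il}^2,
\end{equation}
if there are any.

Put
\[
\Gamma(e)=\min\Bigl\{\sum e_i^2\ \Big|\ \sum e_i=e,\ 0\le e_i\le h_i\Bigr\},\qquad c_T(e)=\frac{e^2+\Gamma(e)}2.
\]
The function $\Gamma$ is convex on the integers, being an infimal convolution of convex sequences. By the Littlewood--Richardson rule, $\gamma'$ is dominated by the partition $\sum_i(\alpha^i)'$. Therefore
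\[
\sum_{i,l}e_{il}^2\ \ge\ \sum_l\Gamma\Bigl(\sum_ie_{il}\Bigr)\ \ge\ \sum_l\Gamma(\gamma'_l),
\]
and \eqref{eq_res} is at least $\sum_{l\le r}c_T(\gamma'_l)$.

Now apply Lemma \ref{lem_side} to $V$ and to $U$. On a stratum of $J_r$ with $j_l(TV)=k_l$, the codimension is at least
\[
\sum_{l=1}^r\bigl\{c_T(\gamma'_l)+(d-\gamma'_l-k_l)(n-k_l)+(k_l-\rho)(m-\rho)\bigr\}.
\]
So $\codim J_r\ge r\mu$, where $\mu$ is the minimum in the theorem.

Conversely, take $e_i$ and $k$ which attain $\mu$. The real parameters at which $T_i$ has corank $e_i$ form a nonempty manifold of codimension $e_i^2$. The map from it to the Grassmannian given by $\ker T_i$ is equivariant, hence a surjective submersion. Require successively that $\ker T_i$ lie in the image of $T_{i-1}\cdots T_1$. This has codimension $e_i(e_1+\dots+e_{i-1})$, and at the end $T$ has corank $e$. Finally require that $TV$ have rank $k$ and that $UTV$ have rank $\rho$.

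We obtain a set of real points of $J_1$ of real codimension $\mu$. Hence $\codim J_1=\mu$, and a leading component of $J_1$ has dense real points. Lemmas \ref{lem_arcs} (2) and \ref{lem_reduce} give the theorem. \qed

\subsection{Sparse connections}

We prove Theorem \ref{thm_sparse}. All matrices are taken modulo $t^r$.

First we show that the equations $UMV=0$ and $MV=0$ have the same codimension. For fixed $V$ the map $M\mapsto MV$ is linear. So no fibre of $(M,V)\mapsto MV$ has larger dimension than the zero fibre. The $|J|\times2$ matrices $N$ with given $j_l=j_l(N)$ form a set of dimension at most $(|J|+2)\sum j_l$: choose the row module, and then the rows in it. For such an $N$, the equation $UN=0$ has codimension $m\sum j_l$. Since $m\ge|J|+2$, the claim follows.

For fixed $V$, with rows $v_i$, the transpose of $M\mapsto MV$ is
\[
(z_j)_{j\in J}\longmapsto(\langle z_j,v_i\rangle)_{ij\in E}.
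\]
A linear map and its transpose have the same rank. Stratifying by this rank, and rotating each $z_j$ by a right angle, we see that $\codim J_r$ is the codimension of
\[
W_r=\bigl\{(v_a)_{a\in I\sqcup J}\ \big|\ v_a\in(\cO/t^r)^2,\ \det(v_a,v_b)=0\text{ for }ab\in E\bigr\}.
\]

Prescribe the order $p_a\in\{0,\dots,r\}$ of each $v_a$. This has codimension $2\sum p_a$. An edge $ab$ then requires the directions of $v_a$ and $v_b$, as points of $\mathbb P^1(\cO)$, to agree modulo $t^{r-p_a-p_b}$, whenever this exponent is positive. Give the edge this exponent as its weight. By the ultrametric inequality, the conditions along a forest of maximal weight imply all the others, and they are independent. So the stratum is irreducible and $\R$-dense. Writing $\Pi$ for the convex hull of the forests, its codimension is
\[
2\sum_ap_a+\max_{x\in\Pi}\sum_{ab\in E}x_{ab}(r-p_a-p_b).
\]
Divide by $r$ and minimize. Allowing $p_a>r$ does not lower the minimum, so
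\[
c_\C=\min_{p\ge0}\ \max_{x\in\Pi}\Bigl\{\sum_ex_e+\sum_ap_a\Bigl(2-\sum_{e\ni a}x_e\Bigr)\Bigr\}.
\]
By linear programming duality this is the maximum in the theorem.

It remains to find real points. For a minimizing $r$, project a leading stratum of $W_r$ to the space of matrices $V$. The image is irreducible and has dense real points. Over a dense open part of it, the kernels of $M\mapsto MV$ form a vector bundle, of codimension at most $\codim W_r$ in the space of pairs $(M,V)$. With $U$ arbitrary, this gives a leading component of $J_r$ with dense real points. Lemmas \ref{lem_arcs} (2) and \ref{lem_reduce} apply. \qed

\begin{thebibliography}{ELM}

\bibitem[A]{A} M. Aoyagi, \emph{Consideration on the learning efficiency of multiple-layered neural networks with linear units}, Neural Networks \textbf{172} (2024), 106132.

\bibitem[AW]{AW} M. Aoyagi and S. Watanabe, \emph{Stochastic complexities of reduced rank regression in Bayesian estimation}, Neural Networks \textbf{18} (2005), 924--933.

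\bibitem[D]{D} R. Docampo, \emph{Arcs on determinantal varieties}, Trans. Amer. Math. Soc. \textbf{365} (2013), 2241--2269.

\bibitem[ELM]{ELM} L. Ein, R. Lazarsfeld and M. Musta\c t\u a, \emph{Contact loci in arc spaces}, Compos. Math. \textbf{140} (2004), 1229--1244.

\bibitem[F]{F} W. Fulton, \emph{Eigenvalues, invariant factors, highest weights, and Schubert calculus}, Bull. Amer. Math. Soc. \textbf{37} (2000), 209--249.

\bibitem[H]{H} T. J. Haines, \emph{Cellular pavings of fibers of convolution morphisms}, \'Epijournal G\'eom. Alg\'ebrique \textbf{9} (2025).

\bibitem[HK]{HK} M. Held and R. M. Karp, \emph{The traveling-salesman problem and minimum spanning trees}, Operations Res. \textbf{18} (1970), 1138--1162.

\bibitem[KT]{KT} A. Knutson and T. Tao, \emph{The honeycomb model of $\GL_n(\C)$ tensor products I}, J. Amer. Math. Soc. \textbf{12} (1999), 1055--1090.

\bibitem[La]{La} A. LaClair, \emph{Invariants of binomial edge ideals via linear programs}, preprint, 2023.

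\bibitem[LR]{LR} S. Pepin Lehalleur and R. Rim\'anyi, \emph{Geometry of fibers of the multiplication map of deep linear neural networks}, preprint, 2024.

\bibitem[Li]{Li} S. Lin, \emph{Ideal-theoretic strategies for asymptotic approximation of marginal likelihood integrals}, J. Algebr. Stat. \textbf{8} (2017), 22--55.

\bibitem[Ma]{Ma} I. G. Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem[Mu]{Mu} M. Musta\c t\u a, \emph{Singularities of pairs via jet schemes}, J. Amer. Math. Soc. \textbf{15} (2002), 599--615.

\bibitem[VTL]{VTL} J. Valdes, R. E. Tarjan and E. L. Lawler, \emph{The recognition of series parallel digraphs}, SIAM J. Comput. \textbf{11} (1982), 298--313.

\bibitem[VP]{VP} R. Van Peski, \emph{Limits and fluctuations of $p$-adic random matrix products}, Selecta Math. \textbf{27} (2021).

\bibitem[W]{W} S. Watanabe, \emph{Algebraic geometry and statistical learning theory}, Cambridge University Press, 2009.

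\end{thebibliography}

\end{document}
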